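\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\O{{\mathcal{O}}}
\def\E{{\mathcal{E}}}
\def\L{{\mathcal{L}}}
\def\Z{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\m{{\mathfrak{m}}}
\def\n{{\mathfrak{n}}}
\def\Pic{{\mathrm{Pic}}}
\def\rank{{\mathrm{rank}\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[A characterization of projective spaces]{A characterization of projective spaces by a single Frobenius push-forward of the structure sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective variety of Picard number one in characteristic $p>0$, and fix one integer $e>0$ with $p^e>\dim X$. We show that $F^e_*\O_X$ is a direct sum of line bundles exactly when $X$ is a projective space or an ordinary abelian variety. The bound is optimal: for $\dim X=p\ge3$ and $e=1$ there is exactly one more such variety, the smooth quadric.
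\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}
Let $X$ be a projective variety over an algebraically closed field $k$ of characteristic $p>0$, with Frobenius map $F$. By a theorem of Kunz~\cite{Kun69}, the local structure of $F_*\O_X$ decides whether $X$ is smooth. The global counterpart is to find the varieties for which this sheaf is a direct sum of line bundles. Smooth toric varieties have this property~\cite{Tho00}. Achinger showed that they are the only smooth projective varieties on which $F_*\L$ is a direct sum of line bundles for \emph{every} line bundle $\L$~\cite{Ach15}. For the structure sheaf alone, Ejiri and Sannai proved the following, sharpening a theorem of Sannai and Tanaka~\cite{ST16}.

\begin{thm}[\cite{ES19}]\label{thm:ES}
Let $X$ be a smooth projective variety with $K_X$ pseudo-effective, and let $e>0$. Suppose that $p^e>2$ or $\dim X=1$. Then $F^e_*\O_X$ is a direct sum of line bundles if and only if $X$ is an ordinary abelian variety.
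\end{thm}

What happens without the assumption on $K_X$? The first question is whether the Frobenius push-forward of the structure sheaf recognizes the projective space among Fano varieties of Picard number one. Some restriction is necessary, since the calculations of Langer~\cite{Lan08} and Achinger~\cite{Ach12} show that, for odd $p$, a quadric of dimension $p$ would be a counterexample. Our main theorem gives a positive answer in the optimal range, with no hypothesis on $K_X$.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension $n$ and Picard number one, and let $e$ be an integer with $p^e>n$. Then $F^e_*\O_X$ is a direct sum of line bundles if and only if $X$ is one of the following:
\begin{itemize}
\item the projective space $\PP^n$;
\item an ordinary abelian variety.
\end{itemize}
\end{thm}

In particular, $F_*\O_X$ itself is enough when $p>n$. We also settle the boundary case, where the same condition detects the quadric.

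\begin{thm}\label{thm:dim_p}
Let $X$ be a smooth projective variety of dimension $p\ge3$ and Picard number one. Then $F_*\O_X$ is a direct sum of line bundles if and only if $X$ is $\PP^p$, a smooth quadric, or an ordinary abelian variety.
\end{thm}

A different way to constrain $X$ by $F_*\O_X$ is to impose positivity on this bundle or on the dual of $F_*\O_X/\O_X$; see~\cite{CP21,CO26,Lan26}. We do not use results of that kind.

Let us compare our proof with the earlier ones. In Theorem~\ref{thm:ES}, the summands of $F^e_*\O_X$ are torsion line bundles, and they produce global $1$-forms. This method does not apply to Fano varieties. Achinger applies Kunz's theorem to the Cox ring $R$. If $\Pic(X)=\Z\cdot\O_X(1)$, then $F^e_*R$ is the direct sum of $p^e$ modules, one for each $F^e_*\O_X(a)$ with $a\in\Z/p^e$, and Kunz's theorem requires all of them to be free. Our hypothesis and duality give only two. We show that two suffice, as long as $R$ has a nonzero element of degree one.

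\begin{thm}\label{thm:two}
Let $X$ be a smooth projective variety of dimension $n$ whose Picard group is generated by an ample line bundle $\O_X(1)$, and let $e>0$. Suppose that
\begin{itemize}
\item $F^e_*\O_X(a)$ and $F^e_*\O_X(b)$ are direct sums of line bundles for some integers $a\not\equiv b\pmod{p^e}$, and
\item $H^0(X,\O_X(1))\ne0$.
\end{itemize}
Then $X\cong\PP^n$.
\end{thm}

The idea is to attach to a minimal generator $\ell$ of $R$ the pair of maps $F^e_*(\ell^j)$ and $F^e_*(\ell^{p^e-j})$. For a suitable $j$, this pair is a matrix factorization of $\ell$ in the sense of Eisenbud~\cite{Eis80}. It has to be trivial, and this forces the divisor of $\ell$ to be smooth. Such smoothness is incompatible with $R$ having more than $n+1$ generators.

Theorem~\ref{thm:main} is then proved as follows. We may assume that $X$ is a Fano variety, say of index $r$. The difficulty is that we are given no section of $\O_X(1)$, and we overcome it by an arithmetic argument. The decomposition of $F^e_*\O_X$ forces every zero of the Hilbert series of $R$ to be congruent to $1$ modulo $p$. By Serre duality, the series is then congruent to $(1-t)^{-r}$ modulo $p^2$, or modulo $2$ if $p=2$ (Proposition~\ref{prop:cong}). If the modulus does not divide $r$, this yields the required section. If it does, the same congruence yields so many summands of a lower push-forward that Kunz's theorem applies to $R$.

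We do not obtain a classification for arbitrary Picard number. What our results give in that case is explained in Section~\ref{section:higher}.

\section{Notation}\label{section:notat}
Varieties are integral, of positive dimension, and defined over $k$. The letter $F$ denotes the absolute Frobenius map. A variety $X$ is \textit{$F$-split} if $\O_X\to F_*\O_X$ has a retraction. We call a vector bundle \textit{totally decomposable} if it is a direct sum of line bundles. On a projective variety this property passes to direct summands, by the Krull--Schmidt theorem~\cite{Ati56}. By the projection formula, total decomposability of $F^e_*\L$ depends only on the class of $\L$ in $\Pic(X)/p^e$.

When $\Pic(X)$ is generated by an ample line bundle $\O_X(1)$, we write
$$R_d:=H^0(X,\O_X(d)),\qquad R:=\bigoplus_{d\ge0}R_d,\qquad \m:=\bigoplus_{d>0}R_d.$$
We use Kunz's theorem~\cite{Kun69} in the following form: a domain $A$ essentially of finite type over $k$ is regular if $F^e_*A$ is a free $A$-module for some $e>0$.

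\section{Divisors defined by minimal generators}\label{section:gen}
In this section, $X$ is a smooth projective variety of dimension $n$ such that $\Pic(X)$ is generated by an ample line bundle $\O_X(1)$.

\begin{lem}\label{lem:MF}
Let $d>0$ and $\ell\in R_d\setminus\m^2$. Let $\E$ and $\E'$ be totally decomposable bundles of rank $N$, and let $\alpha:\E\to\E'$ and $\beta:\E'\to\E(d)$ be morphisms with $\beta\alpha=\ell$. Then
$$\rank\alpha(x)+\rank\beta(x)=N$$
at every closed point $x$ where $\ell$ vanishes.
\end{lem}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $\alpha$ and $\beta$ as square matrices whose entries are homogeneous elements of $R$. Since $\sum_i\beta_{1i}\alpha_{i1}=\ell\notin\m^2$, one of the two matrices has an entry which is a nonzero constant. If this happens for $\alpha$, then after applying automorphisms of $\E$ and $\E'$ we have $\alpha=(1)\oplus\alpha'$. As $\beta=\ell\alpha^{-1}$, it follows that $\beta=(\ell)\oplus\beta'$. If it happens for $\beta$, we similarly get $\alpha=(\ell)\oplus\alpha'$ and $\beta=(1)\oplus\beta'$. In both cases the first blocks contribute $1$ to the sum of the ranks at $x$, and the induction hypothesis applies to $\alpha'$ and $\beta'$.
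\end{proof}

\begin{prop}\label{prop:smooth}
Set $q:=p^e$. Suppose that $F^e_*\O_X(a)$ and $F^e_*\O_X(b)$ are totally decomposable for some $a\not\equiv b\pmod q$. Then, for every $d>0$ and every $\ell\in R_d\setminus\m^2$, the divisor $D$ of $\ell$ is smooth.
\end{prop}
\begin{proof}
A decomposition of $D$ into two nonzero effective divisors would give $\ell\in\m^2$. Hence $D$ is a prime divisor.

There is an integer $0<j<q$ such that $a+jd$ is congruent to $a$ or to $b$ modulo $q$. Indeed, we take $j=q/p$ if $p\mid d$, and we solve $jd\equiv b-a$ otherwise. Thus $\E:=F^e_*\O_X(a)$ and $\E':=F^e_*\O_X(a+jd)$ are totally decomposable of rank $q^n$. Consider
$$\E\xrightarrow{\ \alpha:=F^e_*(\ell^j)\ }\E'\xrightarrow{\ \beta:=F^e_*(\ell^{q-j})\ }F^e_*\O_X(a+qd)\cong\E(d).$$
The composite is $F^e_*(\ell^q)$, which the projection formula identifies with multiplication by $\ell$.

Let $x\in D$ be a closed point, $\n$ the maximal ideal of $\O_{X,x}$, and $f\in\n$ a local equation of $D$. The maps $\alpha(x)$ and $\beta(x)$ are the multiplications by $f^j$ and $f^{q-j}$ on $B:=\O_{X,x}/\n^{[q]}$. By Lemma~\ref{lem:MF}, their ranks add up to $\dim B=q^n$. Since $f^q=0$ in $B$, each Jordan block of $f$ on $B$ has some size $1\le c\le q$. Its contribution to the sum of the two ranks is
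$$\max\{c-j,0\}+\max\{c-q+j,0\},$$
which equals $c$ if $c=q$ and is less than $c$ otherwise. Therefore all blocks have size $q$, and $\dim B/fB=q^{n-1}$.

This means that $F^e_*\O_{D,x}$ is generated by $q^{n-1}$ elements. It has rank $q^{n-1}$ over the domain $\O_{D,x}$, so it is free. By Kunz's theorem, $D$ is smooth at $x$.
\end{proof}

The second half of the next lemma is a special case of Achinger's theorem~\cite{Ach15}.

\begin{lem}\label{lem:poly}
We have $X\cong\PP^n$ in each of the following cases:
\begin{itemize}
\item[(i)] $R$ is generated by at most $n+1$ homogeneous elements;
\item[(ii)] $F_*\O_X(-j)$ is totally decomposable for every $0\le j<p$.
\end{itemize}
\end{lem}
\begin{proof}
In case (i), $R$ is a polynomial ring $k[y_0,\ldots,y_n]$, because $\dim R=n+1$. Let $x_i\in X$ be the point where all variables except $y_i$ vanish. Every element of $R_d$ vanishes at $x_i$ unless $\deg y_i$ divides $d$. Since $\O_X(d)$ is globally generated for all large $d$, we get $\deg y_i=1$ for every $i$, so $X\cong\PP^n$.

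In case (ii), the $R$-module
$$F_*R=\bigoplus_{j=0}^{p-1}\bigoplus_{d\in\Z}H^0\bigl(X,(F_*\O_X(-j))(d)\bigr)$$
is free. Hence $R$ is regular, $\dim\m/\m^2=n+1$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take a minimal system $y_0,\ldots,y_N$ of homogeneous generators of $R$, with degrees $d_0\le\cdots\le d_N$. Since $R_1\neq0$, we have $d_0=1$. Fix a closed point $x$ with $y_0(x)\ne0$, and set $u_i:=y_i/y_0^{d_i}\in\O_{X,x}$.

Suppose that $N>n$. Then $du_1,\ldots,du_N$ are linearly dependent in the cotangent space at $x$. Hence there are $1\le m\le N$ and $c_0,\ldots,c_{m-1}\in k$ such that $u_m-\sum_{i=0}^{m-1}c_iu_i$ vanishes to order at least two at $x$; here $u_0=1$. The homogeneous element
$$\ell:=y_m-\sum_{i=0}^{m-1}c_i\,y_i\,y_0^{d_m-d_i}$$
does not lie in $\m^2$, since the $y_i$ form a basis of $\m/\m^2$. Its divisor is singular at $x$, contrary to Proposition~\ref{prop:smooth}. Thus $N\le n$, and Lemma~\ref{lem:poly}(i) applies.
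\end{proof}

\section{Hilbert series and summands of Frobenius push-forwards}\label{section:hilb}
We now extract numerical information from a decomposition of $F^e_*\O_X$. The first two lemmas are standard; compare~\cite{ST16,ES19}.

\begin{lem}\label{lem:down}
Let $X$ be a smooth projective variety such that $F^e_*\O_X$ is totally decomposable for some $e>0$. Then $X$ is $F$-split, and the following bundles are totally decomposable:
\begin{itemize}
\item[(i)] $F^c_*\O_X$ and $F^c_*\omega_X$, for $0\le c\le e$;
\item[(ii)] $F_*\L$, for every line bundle $\L$ which is a direct summand of $F^c_*\O_X$ with $c<e$.
\end{itemize}
\end{lem}
\begin{proof}
As $h^0(F^e_*\O_X)=1$, exactly one of the line bundles in the decomposition has a nonzero section. It contains the section $1$, which vanishes nowhere. Thus $\O_X\to F^e_*\O_X$ has a retraction, and $X$ is $F$-split. Consequently $F^c_*\O_X$ is a direct summand of $F^e_*\O_X$ for $c\le e$, and so is $F_*\L$ for $\L$ as in (ii). Finally, $F^c_*\omega_X\cong(F^c_*\O_X)^\vee\otimes\omega_X$ by duality.
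\end{proof}

\begin{lem}\label{lem:fano}
Let $X$ be a smooth $F$-split Fano variety of dimension $n$ and Picard number one. Then $\Pic(X)$ is generated by an ample line bundle $\O_X(1)$. Write $\omega_X\cong\O_X(-r)$, and set $s:=n+1-r$ and $P(d):=\chi(\O_X(d))$. Then the following hold.
\begin{itemize}
\item[(i)] $\dim R_d=P(d)$ for $d>-r$. If $n\ge2$, then $H^1(X,\O_X(d))=0$ for every $d\in\Z$.
\item[(ii)] The Hilbert series $H(t):=\sum_{d\ge0}(\dim R_d)t^d$ equals $h(t)/(1-t)^{n+1}$, where $h\in\Z[t]$ is monic of degree $s$ and satisfies
$$h(t)=t^sh(1/t),\qquad h(1)=(\O_X(1)^n)>0.$$
\item[(iii)] $r\le n+1$. If $r=n+1$, then $X\cong\PP^n$. If $r=n$, then $X$ is a quadric.
\end{itemize}
\end{lem}
\begin{proof}
Kodaira vanishing holds on smooth projective $F$-split varieties~\cite{MR85}: for ample $\L$ we have $H^i(X,\omega_X\otimes\L)=0$ for $i>0$, and dually $H^i(X,\L^{-1})=0$ for $i<n$. In particular, a numerically trivial line bundle $\L$ satisfies $h^0(\L)=\chi(\L)=\chi(\O_X)=1$, so it is trivial. This proves the assertion on $\Pic(X)$, and (i) follows from the same vanishing.

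Since $P$ is an integer-valued polynomial of degree $n$, we have $h\in\Z[t]$ and $h(1)=(\O_X(1)^n)$. Also $h(0)=P(0)=1$. By (i), $P(-d)=0$ for $0<d<r$, and by Serre duality $P(-r-d)=(-1)^nP(d)$. Therefore, as rational functions,
$$H(1/t)=-\sum_{d\ge1}P(-d)t^d=(-1)^{n+1}t^rH(t).$$
This is equivalent to $h(t)=t^sh(1/t)$, and (ii) follows. In particular $s\ge0$.

If $s=0$, then $h=1$, and if $s=1$, then $h=1+t$. In these cases $(\O_X(1)^n)=s+1$ and $\dim R_1=n+1+s$. By a theorem of Fujita, valid in every characteristic~\cite{Fuj82}, an ample line bundle $\L$ on an $n$-dimensional projective variety with $h^0(\L)=(\L^n)+n$ is very ample. This gives (iii).
\end{proof}

For the rest of this section, $X$ is a smooth Fano variety of Picard number one such that $F^e_*\O_X$ is totally decomposable. We keep the notation of Lemma~\ref{lem:fano}. For $c\le e$, write
$$F^c_*\O_X\cong\bigoplus_j\O_X(-j)^{\oplus m_{c,j}},\qquad M_c(t):=\sum_jm_{c,j}t^j.$$
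Only indices $j\ge0$ occur, because negative twists of $F^c_*\O_X$ have no sections. Twisting by $\O_X(d)$ and counting sections, we obtain
\begin{equation}\label{eq:M}
\sum_{d\ge0}P(p^cd)\,t^d=M_c(t)H(t).
\end{equation}

\begin{prop}\label{prop:cong}
Assume that $p^e>n$. Put $\nu:=2$ if $p$ is odd and $\nu:=1$ if $p=2$. Then
$$H(t)\equiv(1-t)^{-r}\pmod{p^\nu}\quad\text{in }\Z[[t]].$$
\end{prop}
\begin{proof}
Set $q:=p^e$. Let $V$ be the group of integer-valued polynomials of degree at most $n$, and let $\Delta$ be the endomorphism $Q(x)\mapsto Q(x+1)-Q(x)$ of $V$. The difference operator with step $q$ is
$$\Delta_q:=(1+\Delta)^q-1=\Delta^q+\sum_{0<i<q}\binom qi\Delta^i.$$
Since $q>n$, we have $\Delta^q=0$ on $V$, and so $\Delta_qV\subseteq pV$. Newton's interpolation formula gives
$$P(qd)=\sum_{j=0}^nb_j\binom dj,\qquad b_j:=(\Delta_q^jP)(0)\in p^j\Z,\qquad b_0=1.$$
Substituting this into \eqref{eq:M} and multiplying by $(1-t)^{n+1}$, we find
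$$M_e(t)h(t)=\sum_{j=0}^nb_j\,t^j(1-t)^{n-j}.$$

Let $\rho\in\mathbb C$ be a root of $h$. It is a nonzero algebraic integer, by Lemma~\ref{lem:fano}(ii). By the last identity, $z:=(1-\rho)/(p\rho)$ satisfies
$$z^n+\frac{b_1}{p}z^{n-1}+\cdots+\frac{b_n}{p^n}=0,$$
so $z$ is an algebraic integer as well. We have
$$1-\rho=p\rho z,\qquad \rho+\rho^{-1}-2=p^2\rho z^2.$$
By its symmetry, $h(t)=\prod_\rho(1-\rho t)$, where the roots are counted with multiplicity. The first equality now gives $h\equiv(1-t)^s\pmod p$.

Suppose that $p$ is odd. Then $\rho\neq-1$ by the first equality, and $\rho\ne1$ because $h(1)>0$. Hence the roots fall into pairs $\{\rho,\rho^{-1}\}$. By the second equality, each pair contributes a factor
$$1-(\rho+\rho^{-1})t+t^2\equiv(1-t)^2\pmod{p^2}.$$
Thus $h\equiv(1-t)^s\pmod{p^2}$. These congruences hold over the ring of algebraic integers, and hence over $\Z$. Dividing by $(1-t)^{n+1}$ finishes the proof.
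\end{proof}

If $p^\nu\nmid r$, the proposition shows that $R_1\ne0$. In the opposite case we use it in a different way.

\begin{prop}\label{prop:all}
In the situation of Proposition~\ref{prop:cong}, assume that $p^\nu\mid r$ and $r<p^e$. Then $F_*\O_X(-j)$ is totally decomposable for every $0\le j<p$.
\end{prop}
\begin{proof}
Let $p^b$ be the largest power of $p$ dividing $r$, and set $c:=b-\nu+1$. Then $1\le c\le b<e$. Raising the congruence $(1-t)^{p^c}\equiv1-t^{p^c}\pmod p$ to the power $p^{\nu-1}$, we get
$$(1-t)^{p^b}\equiv(1-t^{p^c})^{p^{\nu-1}}\pmod{p^\nu}.$$
Hence $H(t)\equiv(1-t^{p^c})^{-r/p^c}\pmod{p^\nu}$, by Proposition~\ref{prop:cong}. The left-hand side of \eqref{eq:M} is therefore congruent to $(1-t)^{-r/p^c}$, so
$$M_c(t)\equiv(1-t)^w\pmod{p^\nu},\qquad w:=r-r/p^c.$$
The largest power of $p$ dividing $w$ is $p^{\nu-1}$. The same is true of $\binom wj$ for $0<j<p$. This is clear for $p=2$. For odd $p$ it follows from $\binom wj=\frac wj\binom{w-1}{j-1}$ and $\binom{w-1}{j-1}\equiv(-1)^{j-1}\pmod p$.

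Thus $m_{c,j}\ne0$ for every $0\le j<p$, that is, $\O_X(-j)$ is a direct summand of $F^c_*\O_X$. We conclude by Lemma~\ref{lem:down}(ii).
\end{proof}

\section{Characterization of projective spaces}\label{section:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bundle $F^e_*\O_X$ is totally decomposable for $X=\PP^n$ by~\cite{Tho00}, and for an ordinary abelian variety by~\cite{ST16}.

Conversely, let $F^e_*\O_X$ be totally decomposable. Since $p^e>n$, we have $p^e>2$ or $n=1$. Hence Theorem~\ref{thm:ES} covers the case where $K_X$ is pseudo-effective. Otherwise $X$ is a Fano variety, because its Picard number is one, and it is $F$-split by Lemma~\ref{lem:down}. If $r=n+1$, then $X\cong\PP^n$ by Lemma~\ref{lem:fano}(iii). So we may assume that $0<r\le n<p^e$.

Suppose that $p^\nu\nmid r$. By Proposition~\ref{prop:cong}, $\dim R_1\equiv r\pmod{p^\nu}$, so $R_1\neq0$. The bundles $F^e_*\O_X$ and $F^e_*\O_X(-r)$ are totally decomposable by Lemma~\ref{lem:down}(i), and $r\not\equiv0\pmod{p^e}$. Theorem~\ref{thm:two} gives $X\cong\PP^n$.

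If $p^\nu\mid r$, the same conclusion follows from Proposition~\ref{prop:all} and Lemma~\ref{lem:poly}(ii).
\end{proof}

When the ample generator moves, the second push-forward is enough in every dimension and every characteristic.

\begin{cor}\label{cor:F2}
Let $X$ be a smooth projective variety whose Picard group is generated by an ample line bundle $\O_X(1)$ with $h^0(\O_X(1))\ge2$. Then $F^2_*\O_X$ is totally decomposable if and only if $X$ is a projective space.
\end{cor}
\begin{proof}
Let $F^2_*\O_X$ be totally decomposable. Then so is $F_*\O_X$. Counting sections as in \eqref{eq:M}, we see that $\O_X(-1)$ occurs in it with multiplicity $\dim R_p-\dim R_1$. If $y_0,y_1\in R_1$ are linearly independent, then their divisors are distinct prime divisors, so $y_1^p\notin y_0^{p-1}R_1$. The multiplicity is therefore positive, and $F_*\O_X(-1)$ is totally decomposable by Lemma~\ref{lem:down}(ii). Now apply Theorem~\ref{thm:two} with $e=1$, $a=0$ and $b=-1$. The converse was recalled above.
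\end{proof}

\section{Case of dimension $p$}\label{section:dim_p}
In this section, $p$ is odd. The following fact is contained in the descriptions of Frobenius push-forwards on quadrics in~\cite{Lan08,Ach12}. We include a short proof, based on the usual action of $\mathfrak{sl}_2$ on polynomials.

\begin{prop}\label{prop:quadric}
Let $Q$ be a smooth quadric whose dimension $n$ is divisible by $p$. Then $F_*\O_Q$ is totally decomposable.
\end{prop}
\begin{proof}
Let $Q$ be defined by $f=\sum x_i^2$ in $S=k[x_0,\ldots,x_{n+1}]$, and set $B:=S/(x_0^p,\ldots,x_{n+1}^p)$. For $a\in\Z/p$, let $S^{(a)}$ and $B^{(a)}$ be the sums of the graded pieces of degree congruent to $a$. Then $S^{(a)}$ is a graded free module of rank $p^{n+1}$ over $S^p$, with fiber $B^{(a)}$ at the origin. The maps
$$\alpha:=f:S^{(-2)}\to S^{(0)},\qquad \beta:=f^{p-1}:S^{(0)}\to S^{(-2)}$$
are $S^p$-linear and have composite $f^p$.

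The operator $\delta:=\frac14\sum\partial^2/\partial x_i^2$ acts on $B$. The commutator $\delta f-f\delta$ acts on $B^{(a)}$ as the scalar $a+(n+2)/2=a+1$. Let $v\in B^{(-2)}$ satisfy $fv=0$. By induction on $i\ge1$ we get $f\delta^iv=i^2\delta^{i-1}v$, and hence
$$f^{p-1}\delta^{p-1}v=((p-1)!)^2v=v.$$
Therefore, at the origin, the kernel of $\alpha$ is the image of $\beta$, and the two ranks add up to $p^{n+1}$.

In particular, $\alpha$ or $\beta$ has an entry which is a nonzero constant. We split off a block of size one as in the proof of Lemma~\ref{lem:MF}. The remaining pair satisfies the same rank condition, so we can continue until $\alpha$ is diagonal with entries $1$ and $f^p$. The cokernel of $\alpha$ is thus a graded free module over $S^p/(f^p)$. It is the graded module associated with $F_*\O_Q$, so this bundle is totally decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim_p}]
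Each of the listed varieties has the required property, by Proposition~\ref{prop:quadric} and~\cite{Tho00,ST16}. Conversely, let $F_*\O_X$ be totally decomposable. By Theorem~\ref{thm:ES} and Lemma~\ref{lem:fano}(iii), it remains to exclude the case where $X$ is a Fano variety of index $r<p$.

Write $P(x)=\sum_{i=0}^pc_i\binom xi$ with $c_i\in\Z$ and $c_0=1$. Then $P(pd)\equiv1+c_pd\pmod p$, so \eqref{eq:M} gives
$$M_1(t)h(t)\equiv(1-t)^{p-1}\bigl(1+(c_p-1)t\bigr)\pmod p.$$
The polynomial $h$ is monic of degree $s=p+1-r$ and has constant term $1$. Hence $h\equiv(1-t)^{s-1}(1\pm t)\pmod p$, and $\dim R_1$ is congruent to $r$ or to $r+2$ modulo $p$.

If $R_1=0$, this forces $r=p-2$ and $s=3$. The coefficient of $t$ in $h$ is then $-(p+1)$, so by symmetry
$$h(t)=1-(p+1)t-(p+1)t^2+t^3.$$
This contradicts $h(1)>0$. Thus $R_1\ne0$. Applying Theorem~\ref{thm:two} to $F_*\O_X$ and $F_*\O_X(-r)$, we get $X\cong\PP^p$, which is impossible since $r<p$.
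\end{proof}

\section{Varieties of higher Picard number}\label{section:higher}
For arbitrary Picard number, Theorem~\ref{thm:main} restricts the fibers of morphisms from $X$.

\begin{prop}\label{prop:fiber}
Let $X$ be a smooth projective variety such that $F^e_*\O_X$ is totally decomposable, and let $\pi:X\to Y$ be a morphism which is flat along a closed fiber $G=\pi^{-1}(y)$. Suppose that $G$ is a smooth $F$-split Fano variety of Picard number one and that $\dim G<p^e$. Then $G$ is a projective space.
\end{prop}
\begin{proof}
We may assume that $\dim G\ge2$. By Theorem~\ref{thm:main}, it suffices to show that $F^e_*\O_G$ is totally decomposable. Let $R$ be the section ring of the ample generator $\O_G(1)$, and set $A:=\O_{Y,y}/\m_y^{[p^e]}$. The bundle
$$\E:=(F^e_*\O_X)|_G=F^e_*\bigl(\O_X/\m_y^{[p^e]}\O_X\bigr)$$
is totally decomposable. The Artin local ring $A$ acts on it by $\O_G$-linear maps, $\E$ is flat over $A$, and $\E\otimes_Ak=F^e_*\O_G$.

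By Lemma~\ref{lem:fano}(i), all twists of $F^e_*\O_G$ have vanishing $H^1$. Hence, for every $d$, the functor $N\mapsto H^0(G,\E(d)\otimes_AN)$ is exact on finite $A$-modules. It follows that each graded piece of $M:=\bigoplus_dH^0(G,\E(d))$ is a free $A$-module, and that $M\otimes_Ak$ is the graded module associated with $F^e_*\O_G$.

The module $M$ is graded free over $R$. Let $M^{j}$ be the $R$-submodule generated in degrees at most $j$. It is stable under $A$, and $M^{j}/M^{j-1}\cong V_j\otimes_kR(-j)$ for the $A$-module $V_j:=M_j/(M^{j-1})_j$. If $V_i$ is free over $A$ for all $i<j$, then so is $(M^{j-1})_j$. Then $V_j$ has finite projective dimension over the Artin local ring $A$, so it is free. By induction, every $V_j$ is free over $A$. Therefore $M\otimes_Ak$ has a finite filtration whose quotients $(V_j\otimes_Ak)\otimes_kR(-j)$ are graded free over $R$. It is thus graded free, as required.
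\end{proof}

\begin{eg}
Let $p$ be odd, let $Q$ be a smooth quadric of dimension $p$, and let $Z$ be a smooth projective toric variety. Then
$$F_*\O_{Q\times Z}\cong F_*\O_Q\boxtimes F_*\O_Z$$
is totally decomposable, by Proposition~\ref{prop:quadric} and~\cite{Tho00}. The projection to $Z$ shows that the inequality $\dim G<p^e$ in Proposition~\ref{prop:fiber} cannot be weakened to $\dim G\le p^e$.
\end{eg}

\end{document}
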